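# When the generalized DPW method is global, and the global correspondence between flat and non-flat space forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brander and Dorfmeister proved that their generalized DPW method, and the resulting correspondence between flat and non-flat space forms, hold locally. Brander globalized both when the loop group has a compact reality condition of the first kind. We give necessary and sufficient conditions for the Birkhoff and $\tau$-Iwasawa decompositions to be global. They yield global cases in which every defining real form is non-compact. We then globalize the three remaining space form correspondences. After a generic choice of initial frame, the singular set is discrete in one direction and at most a smooth hypersurface in the other, and it lies at infinite distance in the partner geometry.

## 1. Introduction

### 1.1. Setting

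Let $G\subset GL_N(\mathbb C)$ be a connected reductive group with Lie algebra $\mathfrak g$, and let $\Lambda G$ be its group of Wiener loops. The subgroups $\Lambda^\pm G$ consist of the loops extending holomorphically inside, respectively outside, the unit circle. A subscript $1$ denotes the normalization $x(0)=1$, respectively $x(\infty)=1$. The *big cell* is $\Lambda^+G\cdot\Lambda^-G$.

Let a finite group $\Gamma$ act on $\mathbb P^1$ by maps $\lambda\mapsto\zeta\lambda^{\pm1}$ and $\lambda\mapsto\zeta\bar\lambda^{\pm1}$, with $|\zeta|=1$. Let it act on $G$ by automorphisms that are correspondingly holomorphic or antiholomorphic. It acts on loops by
$$(\gamma x)(\lambda)=\gamma\big(x(\gamma^{-1}\lambda)\big).$$
The stabilizer $\Gamma_0$ of $0$ consists of the automorphisms *of the first kind*. Put
$$H=(\Lambda G)^{\Gamma_0},\qquad H^\pm=H\cap\Lambda^\pm G,\qquad H^\pm_1=H\cap\Lambda_1^\pm G,\qquad H^\circ=G^{\Gamma_0}.$$
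Let $H_e$ be the identity component of $H$, and let $\mathfrak h,\mathfrak h^\pm,\dots$ be the Lie algebras. If $\Gamma\ne\Gamma_0$, all elements of $\Gamma\setminus\Gamma_0$ induce the same involution $\tau$ of $H$, *of the second kind*. Its fixed group is $H_\tau$.

The generalized DPW method [BD, §3] splits and reassembles maps of limited connection order by the decompositions $H^+H^-$, $H^-H^+$ and $H_\tau H^-$. It applies wherever these decompositions exist.

### 1.2. What was known

* Brander and Dorfmeister [BD] proved that $H_\tau H^-$ is open. They deduced bijections between *germs* of flat and non-flat constant curvature maps with flat normal bundle, in six curvature ranges.
* The Iwasawa decomposition is global when $H_\tau$ consists of loops in a compact real form [PS, DPW].
* Brander [B2] proved that $H=H^+H^-$ if the defining automorphisms commute and include a compact conjugation of the first kind. If moreover $H^\circ$ is connected, then $H=H_\tau H^-$. This globalizes the three ranges of negative extrinsic curvature. He also gave non-compact examples where globality fails. To my knowledge this is the strongest previous general result.
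* Non-compact Iwasawa cells are studied in [K, BaD, BRS, DW]. Orbits of real loop groups on affine Grassmannians are parametrized in [N, CY].

### 1.3. The criteria

**Theorem A.** *$H=H^+H^-$ if and only if $H^\circ$ is compact. If $G$ is semisimple and $\Gamma_0$ acts faithfully on $\mathbb P^1$, then already $H_e\subset H^+H^-$ forces $H^\circ$ to be compact.*

Suppose that $\Gamma$ acts faithfully on $\mathbb P^1$. A *reflection* is an element acting as $\lambda\mapsto\zeta\bar\lambda$ or as $\lambda\mapsto1/\bar\lambda$. The latter, if present, is denoted by $\kappa$. Each reflection $\rho$ defines a real form $\mathfrak g^\rho$. The Satake diagram of this form colours the nodes of the Dynkin diagram of $[\mathfrak g,\mathfrak g]$ black or white.

**Theorem B.** *Let $\Gamma\neq\Gamma_0$ act faithfully on $\mathbb P^1$. The following are equivalent.*

1. *$H_e\subset H_\tau H^-$.*
2. *Every node is black for at least one reflection in $\Gamma$.*

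*If $\mathfrak g$ is simple, they are also equivalent to:*

3. *Either $H^\circ$ is compact, or $\kappa\in\Gamma$ and $G^\kappa$ is compact.*

Faithfulness is no restriction, since $G$ may be replaced by the identity component of the subgroup fixed by the kernel. When either criterion fails, the DPW method itself fails for some based map of finite connection order (Remark 6).

**Example.** Let $G=SL_{2m}(\mathbb C)$ with $m\ge2$. Let $J$ be block diagonal with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and let $S=\operatorname{diag}(-1,1,\dots,1)$. Take
$$\rho_1:\ \lambda\mapsto\bar\lambda,\quad g\mapsto J\bar gJ^{-1},\qquad\qquad \rho_2:\ \lambda\mapsto i\bar\lambda,\quad g\mapsto S(g^*)^{-1}S.$$
On $G$ we have $(\rho_1\rho_2)^2=\operatorname{Ad}T$, where $T=(JS)^2=\operatorname{diag}(I_2,-I_{2m-2})$. So $\rho_1,\rho_2$ generate a dihedral group $\Gamma_0$ of order $8$. Adjoin the commuting reflection $\kappa(g)=T(g^*)^{-1}T$. The real forms are $SU^*(2m)$, $SU(1,2m-1)$ and $SU(2,2m-2)$, all non-compact.

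A non-zero Hermitian matrix fixed by $\rho_2$ has exactly two non-zero eigenvalues, both simple. A Hermitian matrix fixed by $\rho_1$ has only eigenvalues of even multiplicity. Hence $H^\circ$ is compact, by (1) below, and both decompositions are global. The example restricts to $SO_{2m}(\mathbb C)$. It is modelled on Onishchik's factorizations of compact groups [O].

### 1.4. Space forms

Let $n\geq2$ and $k\geq1$. Give $V=\mathbb R^n\oplus\mathbb Re_0\oplus\mathbb R^k$ the Lorentz form with $\langle e_0,e_0\rangle=-1$, and let $G=SO(V_{\mathbb C})$. Put
$$P=\operatorname{diag}(I_n,-1,-I_k),\qquad Q_h=\operatorname{diag}(I_n,1,-I_k),\qquad Q_s=PQ_h,$$
$$H=\{x:\ \overline{x(\bar\lambda)}=x(\lambda)=Px(-\lambda)P\},\qquad (\tau x)(\lambda)=Qx(1/\lambda)Q,\quad Q\in\{Q_h,Q_s\}.$$
Let $M$ be an $n$-manifold. We recall the dictionary of [FP], [BD, §§6–7] and [B1, §3]. For $Q_s$ we have substituted $i\lambda$ for $\lambda$.

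A *flat solution* is a smooth map $F_+:M\to H_1^+$ with $F_+^{-1}dF_+=\lambda\alpha$. Wherever it is an immersion, $F_+(1)e_0:M\to\mathbb H^{n+k}$ is flat with flat normal bundle. Its metric is $|du|^2$, where $u=(\partial_\lambda F_+|_{\lambda=0})e_0:M\to\mathbb R^n$ is its *developing map*.

A *non-flat solution* is a smooth map $M\to H_\tau/H_\tau^\circ$ whose local lifts satisfy $F^{-1}dF=\lambda^{-1}\alpha_{-1}+\alpha_0+\lambda\alpha_1$. It describes a family of maps with flat normal bundle and constant curvature $c$. Their metrics are constant multiples of $|\alpha_1e_0|^2$.

* For $Q_h$ one obtains $-1<c<0$ in $\mathbb H^{n+k}$.
* For $Q_s$ one obtains $c>0$ in $\mathbb H^{n+k}$ and $c>1$ in $\mathbb S^{n+k}$.

Every such immersion of a simply connected manifold arises in this way. Left multiplication of a solution by a fixed loop preserves its Maurer–Cartan form, so it does not change the geometry that the solution describes.

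**Theorem C.**

1. *Let $F$ be a non-flat solution of either type. For a residual set of $g\in H_\tau$ there are a closed discrete set $\Sigma\subset M$ and a unique flat solution $F_+$ on $M\setminus\Sigma$ with $gF\in F_+H^-$. Its developing map extends smoothly to $M\to\mathbb R^n\cup\{\infty\}$, and $\infty$ is a regular value with preimage $\Sigma$. In particular, near each puncture the flat map is an immersion, with an end isometric to the exterior of a Euclidean ball.*
2. *Let $F_+$ be a flat solution and $Q=Q_h$. For a residual set of $g\in H_1^+$ there are a smooth hypersurface $W$, closed in $M$ and possibly empty, and a unique non-flat solution $F$ on $M\setminus W$ with $gF_+\in FH^-$. Every curve in $M\setminus W$ converging to a point of $W$ has infinite length for the metrics of $F$.*
3. *Neither $\Sigma$ nor $W$ can be omitted. For an immersion of the round $S^n$ with $n$ even, no choice of $g$ makes the splitting in (1) global.*

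No analyticity is assumed. As in [BD], a partner is a constant curvature *map* and may have non-immersive points. All six ranges of [BD] now have a global form:

| Non-flat immersion | Non-flat to flat | Flat to non-flat |
|---|---|---|
| $c<0$ or $0<c<1$ in $\mathbb S$; $c<-1$ in $\mathbb H$ | everywhere [B2] | everywhere [B2] |
| $c>1$ in $\mathbb S$; $c>0$ in $\mathbb H$ | **off a discrete set** | everywhere ($G^\kappa$ is compact) |
| $-1<c<0$ in $\mathbb H$ | **off a discrete set** | **off a smooth hypersurface** |

## 2. Preliminaries

A maximal compact subgroup of $G\rtimes\Gamma$ containing $\Gamma$ meets $G$ in a $\Gamma$-stable maximal compact subgroup $U$. We may assume $U=G\cap U(N)$. Fix a $\Gamma$-invariant bi-invariant metric on $U$, and put $\mathfrak m=i\mathfrak u$. The polar decomposition $G=U\exp\mathfrak m$ is equivariant. So for any subgroup $\Gamma'\subset\Gamma$,
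$$G^{\Gamma'}\text{ is compact}\iff\mathfrak m^{\Gamma'}=0.\tag{1}$$

We use Birkhoff's theorem [PS, Ch. 8], [BaD] in the following form. Every loop is $g_+\lambda^Xg_-$, where $g_\pm\in\Lambda^\pm G$ and $X\in\mathfrak m$ is *integral*, that is, $e^{2\pi iX}=1$. Multiplication is a diffeomorphism from $\Lambda_1^+G\times G\times\Lambda_1^-G$ onto the big cell, which is open. By uniqueness, the factors of an element of $H$ in the big cell lie in $H$.

For a Hermitian matrix $X$, let $V^{\ge j}(X)$ be the sum of its eigenspaces with eigenvalue at least $j$. For invertible $a$, define the Hermitian matrix $a\star X$ by
$$V^{\ge j}(a\star X)=aV^{\ge j}(X)\quad\text{for all }j\in\mathbb R.$$
This is an action. The stabilizer in $G$ of $X\in\mathfrak m$ is the parabolic subgroup $P_X$ of those $a$ for which $e^{-tX}ae^{tX}$ stays bounded as $t\to\infty$. Since $G=UP_X$ and $\gamma P_X=P_{\gamma X}$, we have
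$$G\star X=\operatorname{Ad}(U)X,\qquad \gamma(a\star X)=\gamma a\star\gamma X.$$

The next lemma expresses the uniqueness of the Harder–Narasimhan filtration.

**Lemma 1.** *If $g=g_+\lambda^Xg_-$ and $|z|\le1$, then $\xi_g(z)=g_+(z)\star X$ depends only on $g$ and $z$. In particular $g$ determines the orbit of $X$, and $g$ is in the big cell if and only if $X=0$. Moreover $\xi_{\gamma g}(0)=\gamma\xi_g(0)$ for $\gamma\in\Gamma_0$.*

*Proof.* Suppose also $g=g_+'\lambda^{X'}g_-'$, and put $q=(g_+')^{-1}g_+$. Then $\lambda^{-X'}q\lambda^X\in\Lambda^-G$. Let $q_{j'j}$ be the block of $q$ from the $j$-eigenspace of $X$ to the $j'$-eigenspace of $X'$. It contains only powers $\lambda^m$ with $0\le m\le j'-j$, so it vanishes if $j'<j$. Thus $q(z)V^{\ge j}(X)\subset V^{\ge j}(X')$, and equality holds by symmetry.

The last assertion follows by applying $\gamma$ to the factorization, since $\gamma(\lambda^X)$ is $\lambda^{\gamma X}$ times a constant. ∎

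If $\Gamma\ne\Gamma_0$, put $\psi(x)=(\tau x)^{-1}x$ for $x\in H$. Then $\tau\psi(x)=\psi(x)^{-1}$, and
$$\psi(x)=\psi(x')\iff x'\in H_\tau x,\qquad\quad \psi(x\,\tau h)=h^{-1}\psi(x)\,\tau h\quad(h\in H^+).\tag{2}$$
The following reduction is essentially that of [BD].

**Lemma 2.** *$H_e\subset H_\tau H^-$ if and only if $\psi(H_e)$ lies in the big cell.*

*Proof.* Necessity follows from (2). Conversely, uniqueness in the big cell gives $\psi(x)=va(\tau v)^{-1}$, with $v\in H_1^+$ and $a\in Z=\{a\in H^\circ:\tau a=a^{-1}\}$.

The orbits of the action $a\mapsto ha(\tau h)^{-1}$ of $H^\circ$ on $Z$ are open. Indeed, if $e^Ya\in Z$ with $Y$ small, then $\operatorname{Ad}(a)\tau Y=-Y$, and so $e^Ya=e^{Y/2}a(\tau e^{Y/2})^{-1}$. As $a$ depends continuously on $x\in H_e$, it lies in the orbit of $1$. Now apply (2). ∎

The proof of the next lemma is the standard argument from the theory of Hermann actions.

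**Lemma 3.** *Let $\rho_1,\rho_2$ be reflections, and let $K_j$ be the identity component of $U^{\rho_j}$. If $X_1\in\mathfrak m^{\rho_1}$ and $X_2\in\mathfrak m^{\rho_2}$ are $U$-conjugate, then $\operatorname{Ad}(K_1)X_1$ meets $\operatorname{Ad}(K_2)X_2$.*

*Proof.* Write $\mathfrak u=\mathfrak k_j\oplus\mathfrak p_j$ with $\mathfrak p_j=i\mathfrak m^{\rho_j}$, and let $X_1=\operatorname{Ad}(v)X_2$. A shortest geodesic $e^{tY}$, $0\le t\le1$, from $1$ to $K_1vK_2$ meets this submanifold orthogonally. Hence $Y\in\mathfrak p_1\cap\mathfrak p_2$. After moving each $X_j$ by $K_j$, we may assume $X_1=\operatorname{Ad}(e^Y)X_2$.

Put $K=K_1\cap e^YK_2e^{-Y}$ and $\mathfrak q=\mathfrak p_1\cap\operatorname{Ad}(e^Y)\mathfrak p_2$. The space $\mathfrak q$ is $K$-stable, contains $iX_1$ and $Y$, and satisfies $[\mathfrak q,\mathfrak q]\subset\operatorname{Lie}K$.

Choose $X=\operatorname{Ad}(h)X_1$, with $h\in K$, maximizing $\langle iX,Y\rangle$. Then $[iX,Y]$ both lies in $\operatorname{Lie}K$ and is orthogonal to it, so it vanishes. Therefore
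$$X=\operatorname{Ad}(e^{-Y})X=\operatorname{Ad}(e^{-Y}he^Y)X_2.\qquad∎$$

Taking $\rho_1=\rho_2=\rho$ shows that the fixed set $\mathcal O^\rho$ of an adjoint orbit $\mathcal O\subset\mathfrak m$ is connected.

Each orbit in $\mathfrak m\cap[\mathfrak g,\mathfrak g]$ contains a unique dominant element $\sum x_i\varpi_i^\vee$, with $x_i\ge0$. The group $\Gamma$ permutes the orbits through automorphisms of the Dynkin diagram. The construction of the Satake diagram [A] gives:

**(S)** *An orbit meets $\mathfrak m^\rho$ if and only if it is $\rho$-stable and $x_i=0$ at every node that is black for $\rho$.*

Indeed, for a compatible ordering, the dominant elements of a maximal abelian subspace of $\mathfrak m^\rho\cap[\mathfrak g,\mathfrak g]$ are those whose labels vanish at black nodes and agree at nodes joined by an arrow. The arrows describe the action of $\rho$ on the white nodes.

## 3. Proofs of Theorems A and B

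Necessity rests on a topological construction.

**Proposition 4.** *Let $\Gamma$ act faithfully on $\mathbb P^1$, and suppose some node is white for all reflections in $\Gamma$. Then there are $v,v'\in H_e$ such that $v^{-1}v'$ is not in the big cell. If $\Gamma\ne\Gamma_0$, one can take $v'=\tau v$.*

*Proof.* The set $I$ of nodes that are white for all reflections is $\Gamma$-stable. So the orbit $\mathcal O$ of $\sum_{i\in I}\varpi_i^\vee$ is $\Gamma$-stable. It is a simply connected flag manifold of positive dimension. By (S) and Lemma 3, $\mathcal O^\rho$ is non-empty and connected for each reflection $\rho$.

*Step 1: every stabilizer $\Gamma_z$, $z\in\mathbb P^1$, fixes a point of $\mathcal O$.* The group $\Gamma_z$ is a finite subgroup of $O(2)$. If it is generated by one or two reflections, apply Lemma 3. Otherwise it is generated by a holomorphic element $\gamma$. By Steinberg's theorem [St, 7.2], $\gamma$ preserves a Borel subgroup of $G$. It therefore preserves the unique parabolic $P_X$, $X\in\mathcal O$, containing that Borel subgroup, and so fixes $X$.

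*Step 2: there is a continuous equivariant map $s:\mathbb P^1\to\mathcal O$.* Take an invariant triangulation in which the stabilizer of each simplex fixes it pointwise. Define $s$ on one simplex in each orbit and extend equivariantly. For vertices use Step 1. The stabilizer of an edge is trivial or generated by a reflection, so its fixed set in $\mathcal O$ is connected and $s$ extends over the edge. Faces have trivial stabilizer, and $s$ extends over them because $\pi_1(\mathcal O)=0$.

*Step 3: the degree can be made non-zero.* Let $\mathcal E\to\mathcal O$ be the vector bundle whose fibre at $X$ is the sum of the positive eigenspaces of $\operatorname{ad}X$. It is the cotangent bundle of the flag manifold, and $c_1(\mathcal E)$ is non-zero on some $\beta\in\pi_2(\mathcal O)=H_2(\mathcal O)$.

An element $\gamma$ acts linearly on $\mathcal E$ if it preserves the orientation of $\mathbb P^1$, and antilinearly otherwise. Add $\beta$ to $s$ in the interior of one face, and do so equivariantly on its translates. The two signs cancel, so $\deg s^*\mathcal E$ changes by $|\Gamma|\langle c_1(\mathcal E),\beta\rangle$. We may therefore assume $\deg s^*\mathcal E\neq0$. By equivariant approximation [Br, VI.4.2], we may also assume that $s$ is smooth.

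*Step 4: lifting.* The elements $X=s(0)$ and $X'=s(\infty)$ are fixed by $\Gamma_0$. The metric on $U$ gives a $\Gamma_0$-invariant connection on the bundle $U\to\mathcal O$, $a\mapsto\operatorname{Ad}(a)X$. Lifting $s$ horizontally along radii gives a smooth $\Gamma_0$-equivariant map $v$ from the closed unit disc to $U$, with
$$v(0)=1,\qquad\operatorname{Ad}(v)X=s.$$
Its boundary loop lies in $H_e$, by the homotopy $v(r\lambda)$. In the same way we obtain $v'$ on the outer disc, with $v'(\infty)=1$ and $\operatorname{Ad}(v')X'=s$. If $\Gamma\ne\Gamma_0$, uniqueness of horizontal lifts gives $v'=\tau v$.

Choose $a\in U$ with $\operatorname{Ad}(a)X=X'$. The loop $\ell=v^{-1}v'a$ commutes with $X$. So $\operatorname{Ad}\ell$ is block diagonal with respect to $\mathcal E_X$ and the sum of the other eigenspaces of $\operatorname{ad}X$.

The first block is a clutching function of $s^*\mathcal E$, so its determinant has non-zero winding number. Factoring the two blocks separately gives a Birkhoff factorization of $\operatorname{Ad}\ell$ with non-trivial middle term. By Lemma 1 for $GL(\mathfrak g)$, the loop $\operatorname{Ad}\ell$ is not in the big cell. Hence neither is $v^{-1}v'$. ∎

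**Proof of Theorem A.** For $x\in H$, Lemma 1 gives $\xi_x(0)\in\mathfrak m^{\Gamma_0}$. If $H^\circ$ is compact, this space is zero, so $x\in H^+H^-$.

Otherwise choose $0\ne X\in\mathfrak m^{\Gamma_0}$. On the torus $\overline{\exp(i\mathbb RX)}$, holomorphic elements of $\Gamma_0$ act trivially and antiholomorphic ones act by inversion. Choosing a circle in this torus, we may assume that $X$ is integral.

Let $\lambda_1\in S^1$ be fixed by some antiholomorphic element of $\Gamma_0$, or let $\lambda_1=1$ if there is none. Then $(\lambda/\lambda_1)^{|\Gamma_0|X}$ lies in $H$ but not in the big cell.

Finally, let $G$ be semisimple and $\Gamma_0$ faithful. By (S), a node at which $X$ has non-zero label is white for all reflections in $\Gamma_0$. Proposition 4, applied to $\Gamma_0$, gives an element of $H_e$ outside the big cell. ∎

**Proof of Theorem B.** *(1)⇒(2).* If (2) fails, Proposition 4 gives $v'\in H_e$ for which $\psi(v')=v^{-1}v'$ is outside the big cell. Apply Lemma 2.

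*(2)⇒(1).* Let $x\in H_e$ and $g=\psi(x)=g_+\lambda^Xg_-$. As $g$ is null-homotopic, every character of $G$ has winding number zero along $g$. Hence $X\in[\mathfrak g,\mathfrak g]$.

We show that the orbit of $X$ meets $\mathfrak m^\rho$ for every reflection $\rho$. For $\rho\in\Gamma_0$, use $\xi_g(0)$. If $\kappa\in\Gamma$, then
$$g=(\kappa g)^{-1}=(\kappa g_-)^{-1}\lambda^{\kappa X}(\kappa g_+)^{-1}.$$
By Lemma 1, $\xi:=g_+(1)\star X$ equals $\kappa(g_-(1))^{-1}\star\kappa X$. Hence
$$\kappa\xi=g_-(1)^{-1}\star X=g(1)^{-1}\star\xi.$$
Since $g(1)=\kappa(x(1))^{-1}x(1)$, the element $\kappa(x(1))\star\xi$ is fixed by $\kappa$.

By (S) and condition (2), all labels of $X$ vanish. So $X=0$, and Lemma 2 applies.

Now let $\mathfrak g$ be simple.

*(3)⇒(1).* If $H^\circ$ is compact, use Theorem A and Lemma 2. If $G^\kappa$ is compact, every node is black for $\kappa$.

*(2)⇒(3).* We first observe that *if the white sets of a family of non-compact real forms of $\mathfrak g$ intersect pairwise, then they have a common node.* This is read off from the Satake diagrams [A], in Bourbaki's numbering.

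* In types $B_l,E_6,E_7,E_8,G_2$, node $1$ is white for every non-compact form. The same holds for node $2$ in $C_l$ and node $4$ in $F_4$.
* In $D_l$, $l\geq4$, node $2$ is white except for $\mathfrak{so}(1,2l-1)$. That form has a single white node. If it occurs, its white node is common to the family.
* In $A_l$, node $1$ is white except for $\mathfrak{su}^*(2m)$, $l=2m-1\geq3$, whose white nodes are the even ones. If this form occurs, then $\mathfrak{su}(1,2m-1)$ does not, and node $2$ is white for the whole family.

So condition (2) gives reflections $\rho_1,\rho_2$, possibly equal, with disjoint white sets. By (S), $\mathfrak p_1\cap\mathfrak p_2=0$ in the notation of Lemma 3. If both lie in $\Gamma_0$, then $H^\circ$ is compact by (1) of §2.

Otherwise we may take $\rho_2=\kappa$, which commutes with $\rho_1$ by faithfulness. Then $\mathfrak p_1\subset\mathfrak k_2$ and $\mathfrak p_2\subset\mathfrak k_1$, so $[\mathfrak p_1,\mathfrak p_2]\subset\mathfrak p_1\cap\mathfrak p_2=0$. The ideal $\mathfrak p_1+[\mathfrak p_1,\mathfrak p_1]$ thus commutes with $\mathfrak p_2$. By simplicity, $\mathfrak p_1=0$ or $\mathfrak p_2=0$. One of the two reflections is therefore compact, which gives (3). ∎

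## 4. Double cosets

We return to an arbitrary $\Gamma$. The following normal form is of the same kind as those in [N, CY].

**Proposition 5.**

(a) *Every $g\in H$ is $h_+wh_-$, where $h_\pm\in H^\pm$ and $w=\lambda^Xc\in H$. Here $c\in G$, and $X\in\operatorname{Lie}H^\circ$ is diagonalizable with integer eigenvalues. If $\tau g=g^{-1}$, one can take $h_-=(\tau h_+)^{-1}$, and then $\operatorname{Ad}(c)\tau X=X$.*

(b) *Let $\mathfrak g_j$ be the $j$-eigenspace of $\operatorname{ad}X$, and put*
$$\mathfrak n_w=\mathfrak h\cap\bigoplus_{0<i<j}\lambda^{-i}\mathfrak g_{-j}.$$
*Then $H^+wH^-$ has codimension $\dim\mathfrak n_w$, and $\exp(\mathfrak n_w)w$ is a transversal to it at $w$.*

(c) *If $\psi(x)=w$, then $\vartheta=\operatorname{Ad}(w)\circ\tau$ preserves $\mathfrak n_w$. The codimension of $H_\tau xH^-$ is the dimension of the $(-1)$-eigenspace of $\vartheta$ on $\mathfrak n_w$.*

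*Each of these double cosets is a countable union of submanifolds of the stated codimension.*

*Proof.* (a) For the first assertion replace $\Gamma$ by $\Gamma_0$. Let $\Gamma$ act on loops by $\gamma*g=\gamma g$ for $\gamma\in\Gamma_0$, and by $\gamma*g=(\gamma g)^{-1}$ otherwise. In either case the given $g$ is a fixed point.

Let $\mathcal A=\Lambda^+G\times\Lambda^-G$ act by $(a,b)\cdot g=agb^{-1}$. These actions combine to an action of $\mathcal A\rtimes\Gamma$, where $\gamma(a,b)$ is $(\gamma a,\gamma b)$ for $\gamma\in\Gamma_0$ and $(\gamma b,\gamma a)$ otherwise.

Write $g=\alpha\cdot\lambda^Y$ with $\alpha\in\mathcal A$ and $Y\in\mathfrak m$. Let $\mathcal S$ and $\widehat{\mathcal S}$ be the stabilizers of $\lambda^Y$ in $\mathcal A$ and in $\mathcal A\rtimes\Gamma$. By the block computation in Lemma 1, $\mathcal S$ is the semidirect product of the centralizer $Z_G(Y)$ and a finite-dimensional unipotent group. So $Z_U(Y)$ is maximal compact in $\mathcal S$. The group $\widehat{\mathcal S}$ is a finite extension of $\mathcal S$ and contains $\alpha^{-1}\Gamma\alpha$.

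The loop $\gamma*\lambda^Y\in\lambda^{\gamma Y}U$ lies in the $\mathcal A$-orbit of $\lambda^Y$. By Lemma 1, $\gamma Y\in\operatorname{Ad}(U)Y$. Hence $\widehat K=\widehat{\mathcal S}\cap((U\times U)\rtimes\Gamma)$ maps onto $\Gamma$ with kernel $Z_U(Y)$. It is therefore maximal compact in $\widehat{\mathcal S}=\mathcal S\widehat K$.

By the conjugacy theorem for maximal compact subgroups, an element of $\mathcal S$ conjugates $\alpha^{-1}\Gamma\alpha$ into $\widehat K$. So we may choose $\alpha=(a,b)$ such that $\alpha^{-1}\gamma(\alpha)$ is constant for every $\gamma$.

Now $h_+=a\,a(0)^{-1}$ and $h_-=b(\infty)b^{-1}$ lie in $H$, and $h_-=(\tau h_+)^{-1}$ in the second case. The middle factor is $w=a(0)\lambda^Yb(\infty)^{-1}=\lambda^Xc$. Taking logarithmic derivatives in $\gamma w=w$ and $\tau w=w^{-1}$ gives $\gamma X=X$ and $\operatorname{Ad}(c)\tau X=X$ respectively.

(b) The space $\operatorname{Ad}(w)\Lambda^-\mathfrak g$ consists of the series whose $\mathfrak g_j$-components have degree at most $j$. Taking $\Gamma_0$-invariants gives
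$$\mathfrak h=(\mathfrak h^++\operatorname{Ad}(w)\mathfrak h^-)\oplus\mathfrak n_w,\qquad\dim(\mathfrak h^+\cap\operatorname{Ad}(w)\mathfrak h^-)<\infty.$$
The first summand is the image of the differential of the orbit map, translated to the identity on the right.

(c) Identify $T_xH$ with $\mathfrak h$ by left translation followed by $\operatorname{Ad}(w)$. The image of the differential of the orbit map becomes
$$\operatorname{Ad}(\tau x)^{-1}\mathfrak h_\tau+\operatorname{Ad}(w)\mathfrak h^-=\mathfrak h^\vartheta+\operatorname{Ad}(w)\mathfrak h^-.$$
The involution $\vartheta$ interchanges $\mathfrak h^+$ and $\operatorname{Ad}(w)\mathfrak h^-$. It maps $\lambda^{-i}\mathfrak g_{-j}$ to $\lambda^{i-j}\mathfrak g_{-j}$. So the image is $(\mathfrak h^++\operatorname{Ad}(w)\mathfrak h^-)\oplus\mathfrak n_w^\vartheta$, and the kernel is finite-dimensional.

In both (b) and (c) the orbit map is Fredholm, and it has constant rank by homogeneity. The last assertion follows from the constant rank theorem and the separability of the groups. ∎

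**Remark 6.** Suppose $x\in H_e$ lies outside $H^+H^-$, or outside $H_\tau H^-$. Its double coset has finite codimension. So $Z\mapsto xe^Z$ is transverse to it at $0$, for $Z$ in some finite-dimensional space of Laurent polynomials in $\mathfrak h$.

Write $x=e^{Y_1}\cdots e^{Y_r}$ and replace each $Y_j$ by a sufficiently close truncation of its Fourier series. The transverse intersection persists. Hence the double coset contains a product of exponentials of Laurent polynomials. This product is reached from $1$ by a smooth curve of finite connection order, and the DPW splitting of that curve is not global.

## 5. Proof of Theorem C

We use the notation of §1.4, so that $H^\circ=S(O(n)\times O(k,1))$. Write $(a\wedge b)v=\langle b,v\rangle a-\langle a,v\rangle b$. Fix a unit vector $e_*\in\mathbb R^k$, with orthogonal complement $\mathbb R^{k-1}$, and put
$$\nu_\pm=e_0\pm e_*,\qquad B=e_0\wedge e_*,\qquad N_\pm(p)=\nu_\pm\wedge p\quad(p\in\mathbb R^n\oplus\mathbb R^{k-1}).$$
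Then $B\nu_\pm=\pm\nu_\pm$ and $[B,N_\pm(p)]=\pm N_\pm(p)$. Let $\Pi$ be the plane spanned by $\nu_+$ and $\nu_-$.

### 5.1. Codimensions

**Lemma 7.** *The complement of $H^+H^-$ in $H$ is the union of the sets $C_d=H^+\lambda^{dB}H^-$, $d=2,4,6,\dots$, and*
$$\operatorname{codim}C_d=\tfrac d2\,n+\big(\tfrac d2-1\big)(k-1).$$

*Proof.* In Proposition 5(a), $X\in\mathfrak{so}(n)\oplus\mathfrak{so}(k,1)$ is diagonalizable with integer eigenvalues. So it is $H^\circ$-conjugate to $dB$ for an integer $d\geq0$, and we may take $w=\lambda^{dB}c$.

The condition $Pw(-\lambda)P=w(\lambda)$ says that $(-1)^{dB}P=cPc^{-1}$. For odd $d$ the traces of the two sides differ by $4$. Hence $d$ is even and $c\in H^\circ$.

The space $\mathfrak n_w$ is spanned by the elements $\lambda^{-i}N_-(p)$ with $0<i<d$, where $p\in\mathbb R^n$ for odd $i$ and $p\in\mathbb R^{k-1}$ for even $i$. This gives the codimension. ∎

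**Lemma 8.** *Let $Q=Q_h$. The complement of $H_\tau H^-$ in $H$ consists of at most one double coset $D_d$ for each $d=2,6,10,\dots$, with $\psi(D_d)\subset C_d$. The codimension of $D_2$ is $1$. The others have codimension greater than $n$.*

*Proof.* By (2), Proposition 5(a) and the preceding proof, each double coset contains an $x$ with $\psi(x)=w=\lambda^{dB}c$, where $d\geq0$ is even and $c\in H^\circ$. By (2), $w$ determines the double coset. Put $R=cQ$, which commutes with $P$. We may conjugate $R$ by any element of $H^\circ$ commuting with $dB$ without changing the double coset.

Evaluate $\psi(x)(\lambda)=Qx(1/\lambda)^{-1}Qx(\lambda)$ at $\lambda=1$. This shows that $R$ is conjugate to $Q$ in $O(V)$. So $R$ is an involution whose $(-1)$-eigenspace is spacelike of dimension $k$.

Evaluate at $\lambda=i$, using $x(-i)=Px(i)P$. This shows that $i^{dB}RP$ is conjugate to $PQ$. Hence
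$$\operatorname{tr}R=n+1-k,\qquad\operatorname{tr}(i^{dB}RP)=n+k-1.\tag{3}$$

If $d=0$, adding these equations shows that $R=1$ on $\mathbb R^n$. Then $R$ is conjugate to $Q$ under $SO_0(k,1)$, and $x\in H_\tau H^-$.

If $d>0$, then $R$ commutes with $B$ by Proposition 5(a). So $R=\pm1$ on $\Pi$, and the sign is $+$ because $\Pi$ is not spacelike. Let $t$ and $t'$ be the traces of $R$ on $\mathbb R^n$ and $\mathbb R^{k-1}$, and let $\delta=(-1)^{d/2}$. Then (3) reads
$$t+2+t'=n+1-k,\qquad t-2\delta-t'=n+k-1.$$
Thus $t=n-1+\delta$ and $t'=-k-\delta$. Since $t'\ge1-k$, we get $\delta=-1$. Therefore $d\equiv2\pmod4$, $R$ is a hyperplane reflection on $\mathbb R^n$, and $R=-1$ on $\mathbb R^{k-1}$. All such $R$ are conjugate under $SO(n)$.

Finally, $\vartheta(\lambda^{-i}N_-(p))=\lambda^{i-d}N_-(Rp)$. The term $i=d/2$ contributes one dimension to the $(-1)$-eigenspace, and it is the only term when $d=2$. When $d\ge6$, the pair of terms $i=1$ and $i=d-1$ contributes $n$ more. ∎

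### 5.2. Local models

For $p\in\mathbb R^n$ put
$$E(p)=\exp(\lambda N_+(p)),\qquad L(p)=\exp(\lambda^{-1}N_-(p))\,\lambda^{2B}.$$
The map $E$ is the flat solution of a horosphere. By Proposition 5(b), $L$ is a transversal to $C_2$.

Let $e\in\mathbb R^n$ be a unit vector. Since $[N_+(e),N_-(e)]=2B$, there is a real homomorphism $\varphi:PGL_2\to G$ whose differential sends the upper and lower elementary matrices to $N_+(e)$ and $N_-(e)$. We identify $2\times2$ matrices with their images. Then $\operatorname{Ad}P$ is conjugation by $\operatorname{diag}(1,-1)$, and $\operatorname{Ad}Q_h$ is conjugation by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

For $r\neq0$,
$$L(re)=\begin{pmatrix}\lambda&0\\r&\lambda^{-1}\end{pmatrix}=\begin{pmatrix}1&\lambda/r\\0&1\end{pmatrix}\begin{pmatrix}0&-1/r\\r&\lambda^{-1}\end{pmatrix}.$$
Hence
$$L(p)\in E(p/|p|^2)\,H^-\qquad(p\ne0).\tag{4}$$

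Now let $Q=Q_h$. For $r\ne\pm1$,
$$A_r=\begin{pmatrix}1&r\lambda\\r/\lambda&1\end{pmatrix}\in H_\tau,\qquad A_r^{-1}E(re)=\begin{pmatrix}1&0\\-r/\lambda&1-r^2\end{pmatrix}\in H^-.\tag{5}$$
For $r=\tanh s$ we have $A_r(1)=\exp(2s\,e_0\wedge e)$. By rationality in $r$, for all $r\ne\pm1$,
$$A_r(1)e_0=\frac{(1+r^2)e_0+2re}{1-r^2}.\tag{6}$$
For $r\ne0$ we also have
$$\psi(E(re))=\begin{pmatrix}1&r\lambda\\-r/\lambda&1-r^2\end{pmatrix}=L\Big(\frac{1-r^2}{r}\,e\Big)\begin{pmatrix}\lambda^{-1}&r\\-1/r&0\end{pmatrix}.$$
The last factor lies in $H^-$. So at $r=1$ this curve meets $C_2$ and is not tangent to it. Therefore $E(e)\in D_2$. By (2), $d\psi$ maps tangent vectors of $D_2$ to tangent vectors of $C_2$. Hence the curve $r\mapsto E(re)$ is a transversal to $D_2$ at $r=1$.

### 5.3. Conclusion of the proof

We use the parametric transversality theorem [AR, §19]. Let $\mathcal G$ be a second countable Banach manifold, and let a smooth map $\mathcal G\times M\to H$ be transverse to a submanifold of finite codimension. Then its restriction to $\{g\}\times M$ is transverse for a residual set of $g$. We apply this to countably many submanifolds and local lifts at once.

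All the double cosets above are invariant under right multiplication by $H^-$. Moreover
$$\mathfrak h=\mathfrak h_\tau+\mathfrak h^-=\mathfrak h_1^++\mathfrak h^-,$$
the first equality because $Y=(Y+\tau Y)-\tau Y$ for $Y\in\mathfrak h^+$. Hence the maps $(g,t)\mapsto gF(t)$, with $g\in H_\tau$, and $(g,t)\mapsto gF_+(t)$, with $g\in H_1^+$, are transverse to all of them. Wherever the relevant decomposition exists, its left factor is the unique solution of the other type, by [BD, §3].

**Part (1).** By Lemma 7, for residual $g$ the map $gF$ misses $C_d$ for $d\ge4$ and is transverse to $C_2$. Let $\Sigma$ be the closed set where $gF\notin H^+H^-$, and let $t_0\in\Sigma$.

The map $(h_+,p,h_-)\mapsto h_+L(p)h_-$ is a submersion along $p=0$. So near $t_0$ we can write
$$gF=h_+L(p)h_-,$$
where $h_\pm$ and $p$ are smooth and $p(t_0)=0$. Transversality says that $dp$ is invertible at $t_0$. By (4), $t_0$ is isolated in $\Sigma$, and
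$$F_+=h_+\,E(p/|p|^2)\,h_0^{-1},\qquad h_0=h_+|_{\lambda=0}\in H^\circ.$$
Differentiating in $\lambda$ at $0$ and applying the result to $e_0$ gives
$$u=b+\mu\,\frac{h_0p}{|p|^2},\qquad\mu=-\langle h_0\nu_+,e_0\rangle,$$
where $b$ is smooth at $t_0$. Since $h_0\nu_+$ is a non-zero null vector, $\mu\neq0$. Thus $y=h_0p/\mu$ is a local coordinate system, $u=b+y/|y|^2$, and
$$\frac{u}{|u|^2}=\frac{y+|y|^2b}{1+2\langle y,b\rangle+|y|^2|b|^2}.$$
The right side is smooth, and its differential at $y=0$ is the identity. This proves (1).

**Part (2).** By Lemma 8, for residual $g$ the map $gF_+$ misses $D_d$ for $d\ge6$ and is transverse to $D_2$. Let $W$ be the closed set where $gF_+\notin H_\tau H^-$.

Near $t_0\in W$, the transversal of §5.2 gives
$$gF_+=z\,E(re)\,h_-,$$
with smooth $z\in H_\tau$, $h_-\in H^-$ and $r\in\mathbb R$, where $r(t_0)=1$ and $dr\ne0$. By (5), $W$ is locally the hypersurface $\{r=1\}$, and $F=zA_r$ off $W$.

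By (6), the map $F(1)e_0$, which takes values in the hyperboloid $\langle v,v\rangle=-1$, leaves every compact set as $t\to t_0$. Its induced metric is $4|\alpha_1e_0|^2$. So every curve in $M\setminus W$ converging to $t_0$ has infinite length.

**Part (3).** Suppose $F$ comes from an immersion and $gF=F_+F_-$ on all of $M$. The $\mathbb R^n$-valued form $F_-(\infty)\alpha_1e_0$ does not depend on the local adapted frame, so it trivializes $TM$. This is impossible for $S^n$ with $n$ even.

For $Q_h$, the horosphere $E$ crosses $D_2$ transversally along $|p|=1$. Hence $W\ne\emptyset$ for all $g$ near $1$.

Let $F$ be the partner of $E$ on the unit ball, given by (5), and take $g=\lambda^{-2B}\in H_\tau$. Then
$$gF(p)\in\exp(\lambda^{-1}N_+(p))\,\lambda^{-2B}H^-.$$
This is the transversal $L$ with $e_*$ replaced by $-e_*$. So $gF$ crosses $C_2$ transversally at $0$, and $\Sigma\neq\emptyset$ for all nearby $g$. ∎

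The genericity in (1) cannot be dropped. For the same $F$ and $g=\lambda^{2B}$ we have $gF(p)\in\exp(\lambda^3N_+(p))\lambda^{2B}H^-\subset C_2$ for every $p$.
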